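\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Leb}{\mathcal{L}_d}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ahpr}{\A_{\mathrm{hpr}}}
\newcommand{\Aconv}{\A_{\mathrm{conv}}}
\newcommand{\Capp}{C_{\mathrm{App}}}
\newcommand{\PH}{\mathcal{P}_{\mathrm{Hol}}}
\newcommand{\PA}[1]{\mathcal{P}^{#1}_{\mathrm{App}}}
\newcommand{\vc}{\dim_{\mathrm{VC}}}
\newcommand{\Amr}{\hat A_{\mathrm{MR}}}

\title{Sharp rates for subgroup selection over the full parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

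\begin{abstract}
Subgroup selection asks for an interpretable region of the feature space on which, with prescribed confidence, a regression function stays above a threshold, and which holds as much of the population as possible. Reeve, Cannings and Samworth (2023) found the minimax regret for this problem under a restriction linking the smoothness to two approximation exponents and, for smoothness above one, under a regularity condition on the feature density. We determine the minimax regret without either. For smoothness at most one, their rate is optimal for all values of the exponents, including in its dependence on the H\"older constant. For higher smoothness the answer changes. When hyper-rectangles are selected in two or more dimensions, the minimax regret is that of the Lipschitz class, however smooth the regression function may be; in one dimension there are three regimes. Finally, we show that the fast rates are restored by a one-sided condition on the feature distribution that allows atoms and unbounded densities, and we find the exact rate at every order of this condition.
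\end{abstract}

\section{Introduction}

A drug that does little for the average patient may still benefit an identifiable part of the population. Finding that part is delicate, because the same trial must serve both to choose the subgroup and to vouch for it, and claims that ignore this have a poor record \citep{rothwell,lagakos}. \citet{rcs}, henceforth RCS, gave the problem a decision-theoretic form. From $n$ independent covariate-response pairs, one selects a member of a class $\A$ of subsets of $\R^d$ on which, with probability at least $1-\alpha$, the regression function is at least $\tau$. The regret is the population mass that is lost relative to the best such set.

RCS considered $\beta$-H\"older regression functions. They used two exponents $\kappa$ and $\gamma$ to describe the mass that is given up by avoiding, respectively, regions of low density and regions where the regression function is close to $\tau$. Their main theorems identify the minimax regret as being of order
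\begin{equation}\label{eq:rate}
\min\biggl\{\Bigl(\frac{\log_+(n/\alpha)}{n}\Bigr)^{a(\beta)}+\frac1{n^{1/2}},\,1\biggr\},
\qquad a(b):=\frac{b\kappa\gamma}{\kappa(2b+d)+b\gamma}=\frac{\gamma}{2+\gamma/\kappa+d/b},
\end{equation}
subject to two qualifications. First, the lower bound requires $\beta\gamma(\kappa-1)<d\kappa$. This excludes, for instance, the case of a non-vanishing gradient ($\gamma=1$) when $\beta>d$ and $\kappa$ is large. Second, when $\beta>1$, the features must have a Lebesgue density whose local averages are comparable with its local suprema. The purpose of this paper is to find the minimax regret when both qualifications are dropped.

Our first result, Theorem~\ref{thm:main} in Section~\ref{sec:main}, removes the restriction on the exponents. In the newly covered range we need the constant in the approximation condition not to be too small; Lemma~\ref{lem:gap} shows that the model can otherwise be trivial. The theorem also closes a logarithmic gap between the upper and lower bounds of RCS in their dependence on the H\"older constant.

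One might then expect \eqref{eq:rate} to hold for every $\beta>0$ with no density regularity. Theorem~\ref{thm:sat} in Section~\ref{sec:higher} shows that this is false, and gives the true rate for hyper-rectangles. If $d\ge2$, then the exponent is $a(1)$ for every $\beta>1$, so smoothness beyond Lipschitz is of no use. If $d=1$, then the exponent is one of $a(\beta\wedge2)$, $\gamma/(2+\gamma)$ and $a(1)$, and in the last regime the factor $\log n$ disappears.

Some further condition on the features is therefore needed, but a much weaker one than density regularity suffices. We define a \emph{lower density of order $k$}, which for $k=0$ is the lower density of RCS, and which can only increase when mass is added. It allows smoothness up to $k+1$ to be exploited, through a single procedure that does not require $k$, $\kappa$ or $\gamma$ as inputs. Both of our theorems are proved for all $k$.

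The lower bounds, described in Section~\ref{sec:lower}, rest on two devices. One is a \emph{decoy}: a set that is easy to certify and only slightly lighter than the optimal one. The other is a design that places nearly all of the mass of the optimal set close to the zeros of a polynomial. Proofs are collected in the appended supplementary material.

The closest earlier work is RCS, whose framework we adopt and to whom the upper bound for $\beta\le1$ is due. Their restriction on the exponents is analogous to one in the lower bounds of \citet{at} for classification. \citet{iss} study the same notion of Type I error for isotonic regression. \citet{chisel} control instead the average response over the selected subgroup, while \citet{bkk} obtain minimax rates for estimating level sets of a conditional treatment effect. Lower densities and minimal mass conditions appear in \citet{gkm} and \citet{transfer}. Our higher-order version is a local form of the small-ball condition of \citet{km}. Our procedure inverts a multiresolution confidence region of the kind introduced by \citet{dk} and \citet{dkm}; see also \citet{dumbgen}.

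We end this section with notation. Let $[n]:=\{1,\dots,n\}$ and $\log_+x:=\log(x\vee e)$, and write $\Leb$ for Lebesgue measure. The open and closed $\ell_\infty$-balls are $B_r(x)$ and $\bar B_r(x)$, and $\X_t(f):=\{x:f(x)\ge t\}$. The real polynomials on $\R^d$ of degree at most $k$ form the space $\Pi_k$. We write $\Ahpr$ for the compact axis-aligned hyper-rectangles together with the empty set, and $\Aconv$ for the convex Borel sets. Set inclusions are always meant literally. In proofs, $c$ and $C$ are positive constants that may change from line to line, and that depend only on the quantities permitted in the statement being proved.

\section{Selection framework and minimax rates}\label{sec:main}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent with distribution $P$ on $\R^d\times[0,1]$. Write $\mu$ for the marginal distribution of $X_1$ and $\hat\mu_n$ for its empirical counterpart. We regard a version $\eta$ of the regression function as part of the specification of $P$. Fix $\tau\in(0,1)$ and a class $\A$ of Borel sets that contains $\emptyset$; suprema and maximisers over $\A$ are assumed to be measurable. Call a set $A$ \emph{safe} if $\mu\bigl(A\setminus\X_\tau(\eta)\bigr)=0$. The regret of a data-dependent set $\hat A\in\A$ is
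\[
R_\tau(\hat A):=M_\tau-\E\bigl\{\mu(\hat A)\bigm|\hat A\text{ is safe}\bigr\},
\quad\text{where}\quad M_\tau:=\sup\{\mu(A):A\in\A,\ A\subseteq\X_\tau(\eta)\}.
\]

\begin{defn}[H\"older class]
Let $T^b_xf$ denote the Taylor polynomial of $f$ at $x$ of degree $\lceil b\rceil-1$. For $\beta>0$, let $[f]_\beta$ be the smallest constant such that $|f(z)-T_x^bf(z)|\le[f]_\beta\|z-x\|_\infty^b$ for all $x,z\in\R^d$ and $b\in(0,\beta]$. For $\lambda\ge1$, let $\F$ be the class of functions $f:\R^d\to[0,1]$ with $[f]_\beta\le\lambda$, and let $\PH$ be the class of distributions with $\eta\in\F$.
\end{defn}

\begin{defn}[Lower density of order $k$]
For an integer $k\ge0$ and $\upsilon\in(0,1)$, let
\[
\omega_k(x)\equiv\omega_{k,\upsilon}(x):=\inf_{r\in(0,1)}\ \inf_{p\in\Pi_k:\,p(x)=1}\frac{\mu\bigl(\bar B_r(x)\cap\{|p|\ge\upsilon\}\bigr)}{r^d}.
\]
\end{defn}

Thus $\omega_0(x)=\inf_{r\in(0,1)}\mu\bigl(\bar B_r(x)\bigr)/r^d$ does not involve $\upsilon$, and $\omega_0\ge\omega_1\ge\cdots$. As an example, suppose that $\mu\ge f_0\Leb$ on a hyper-rectangle whose sides have length at least one, and that $\upsilon\le(32d)^{-k}$. Then $\omega_k\ge f_0/2$ on that set, whatever other mass is present (Lemma~\ref{lem:remez}).

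\begin{defn}[Approximable class]
For $\kappa,\gamma>0$ and $\Capp\ge1$, let $\PA k$ be the class of distributions such that, for all $\xi,\Delta>0$,
\begin{equation}\label{eq:app}
\sup\bigl\{\mu(A):A\in\A,\ A\subseteq\X_\xi(\omega_k)\cap\X_{\tau+\Delta}(\eta)\bigr\}\ge M_\tau-\Capp(\xi^\kappa+\Delta^\gamma).
\end{equation}
\end{defn}

The class $\PA0$ is the one in Theorem~2 of RCS. For $\alpha\in(0,1)$, our object of study is
\[
R^*_k:=\inf_{\hat A}\ \sup_{P\in\PH\cap\PA k}R_\tau(\hat A),
\]
where the infimum is over those $\hat A$ that are safe with probability at least $1-\alpha$ under every $P\in\PH$. It is convenient to write
\[
\sigma:=\frac1\kappa+\frac{d}{(\beta\wedge1)\gamma},\qquad
\varrho_n(b):=\min\biggl\{\Bigl(\frac{\lambda^{d/b}\log_+(n/\alpha)}{n}\Bigr)^{a(b)}+\frac1{n^{1/2}},\,1\biggr\}.
\]
The restriction $\beta\gamma(\kappa-1)<d\kappa$ of RCS implies that $\sigma>1$, and is equivalent to this when $\beta\le1$. Our lower bounds use the following condition. The constants $\upsilon_0\equiv\upsilon_0(d,k)$, with $\upsilon_0(d,0)=1$, and $C_0\equiv C_0(d,\beta,\kappa,\gamma,\epsilon_0)$ are specified in Section~\ref{sec:plower}.
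\begin{itemize}
\item[(L)] For some $\epsilon_0\in(0,1/2)$, we have $\tau\in[\epsilon_0,1-\epsilon_0]$ and $\alpha\le1-\epsilon_0$. Moreover, $\upsilon\le\upsilon_0$, and either $\sigma>1$ or $\Capp\ge C_0$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\beta,\kappa,\gamma>0$, $\lambda,\Capp\ge1$, $k\ge0$ and $n\ge1$.

\smallskip\noindent\textbf{\upshape(i) Upper bound:} If $\vc(\A)<\infty$, then $R_k^*\le C\varrho_n\bigl(\beta\wedge(k+1)\bigr)$, where $C$ depends only on $d,\beta,k,\upsilon,\kappa,\gamma,\Capp$ and $\vc(\A)$.

\smallskip\noindent\textbf{\upshape(ii) Lower bound:} If $\Ahpr\subseteq\A\subseteq\Aconv$ and {\upshape(L)} holds, then $R_k^*\ge c\varrho_n(\beta)$, where $c>0$ depends only on $d,\beta,\kappa,\gamma,\Capp$ and $\epsilon_0$.
\end{theorem}

The two bounds match, in $n$, $\alpha$ and $\lambda$, whenever $\beta\le k+1$. For $\beta\le1$, Theorem~2 of RCS imposes the H\"older condition only on $\X_\tau(\eta)$. Enlarging $\PH$ in this way cannot decrease the minimax regret, so part~(ii) shows that their upper bound is sharp too. Their own lower bound has $\log_+\{n/(\lambda^{d/\beta}\alpha)\}$ in place of $\log_+(n/\alpha)$.

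The next lemma explains the role of $\Capp$ in (L).

\begin{lemma}\label{lem:gap}
Suppose that $\sigma<1$, that $\A\supseteq\Ahpr$, and that $P\in\PH\cap\PA k$ has $M_\tau>0$. Then
\[
m_0:=\bigl\{(4\Capp)^\sigma\lambda^{d/(\beta\wedge1)}\bigr\}^{-1/(1-\sigma)}\le M_\tau\le4\Capp(1-\tau)^\gamma .
\]
\end{lemma}

If the two ends of this display are incompatible, then every distribution in the class has $M_\tau=0$ and selecting $\emptyset$ incurs no regret. So for $\sigma<1$, no lower bound can hold without some condition of this kind.

We now describe the procedure behind the upper bound. Let $\mathcal S$ be the class of sets $H\cap\{p\ge0\}$ with $H\in\Ahpr$ and $p\in\Pi_{\lceil\beta\rceil-1}$. Put $V:=2d+\dim\Pi_{\lceil\beta\rceil-1}$, $\Lambda_\alpha:=\log\{2(n+1)^{V+1}/\alpha\}$ and $N(S):=n\hat\mu_n(S)$.
\begin{enumerate}
\item Let $\hat\F$ be the set of $f\in\F$ such that, for every $S\in\mathcal S$ with $N(S)\ge1$,
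\[
\Bigl|\sum_{i:X_i\in S}\{Y_i-f(X_i)\}\Bigr|<\sqrt{N(S)\Lambda_\alpha/2}.
\]
\item Let $\hat\X:=\{x\in\R^d:f(x)\ge\tau\text{ for all }f\in\hat\F\}$.
\item Output a maximiser $\Amr$ of $\hat\mu_n(A)$ over $\{A\in\A:A\subseteq\hat\X\}$.
\end{enumerate}
Step~1 imposes finitely many strict inequalities. Hence $\hat\X$ is unchanged if $\F$ is replaced by a countable subset that is dense for locally uniform convergence, and it is therefore measurable. Theorem~\ref{thm:main}(i) is a consequence of the following result.

\begin{prop}\label{prop:upper}
For every $P\in\PH$, we have $\Prob\bigl(\Amr\subseteq\X_\tau(\eta)\bigr)\ge1-\alpha/(n+1)$. If also $P\in\PA k$ and $\vc(\A)<\infty$, then $R_\tau(\Amr)\le C\varrho_n\bigl(\beta\wedge(k+1)\bigr)$, with $C$ as in Theorem~\ref{thm:main}{\upshape(i)}.
\end{prop}

\section{Higher-order smoothness}\label{sec:higher}

For $\beta>1$, RCS work with a class $\PA+$. Its members have a Lebesgue density $f_\mu$, and satisfy \eqref{eq:app} with $\mathcal R_\upsilon(\mu)\cap\X_\xi(f_\mu)$ in place of $\X_\xi(\omega_k)$, where
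\[
\mathcal R_\upsilon(\mu):=\Bigl\{x\in\R^d:\mu\bigl(B_r(x)\bigr)\ge\upsilon r^d\sup_{B_{(1+\upsilon)r}(x)}f_\mu\ \text{ for all }r\in(0,1)\Bigr\}.
\]
Theorem~\ref{thm:main}(i) covers this class, and their Theorem~11 also extends to all exponents.

\begin{prop}\label{prop:compare}
Let $\upsilon\in(0,1)$.

\smallskip\noindent\textbf{\upshape(i)} For $k\ge1$ and $\upsilon':=(2^{-d-3}\upsilon/d)^k$, we have $\omega_{k,\upsilon'}\ge\upsilon f_\mu/2$ on $\mathcal R_\upsilon(\mu)$. Hence $\PA+$ is contained in the class $\PA k$ with constants $\upsilon'$ and $(2/\upsilon)^\kappa\Capp$.

\smallskip\noindent\textbf{\upshape(ii)} If $\tau\in[\epsilon_0,1-\epsilon_0]$, $\alpha\le1-\epsilon_0$ and $\Capp\ge C_0$, then the bound in Theorem~\ref{thm:main}{\upshape(ii)} holds for all $\beta,\kappa,\gamma>0$ with $\PA+$ in place of $\PA k$.
\end{prop}

It remains to consider $\beta>k+1$, where the bounds in Theorem~\ref{thm:main} differ. The most important case is $k=0$, which asks what higher-order smoothness is worth under the original approximability condition.

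\begin{theorem}\label{thm:sat}
Let $\beta>k+1$ and $\A=\Ahpr$, and define
\[
(a_*,\ell_*):=\begin{cases}
\bigl(a(k+1),\ \log_+(n/\alpha)\bigr)&\text{if $d\ge2$, or if $d=1$, $\sigma\ge1$ and $k\ge1$},\\[2pt]
\bigl(a(\beta\wedge2)\wedge\frac{\gamma}{2+\gamma},\ \log_+(n/\alpha)\bigr)&\text{if $d=1$, $\sigma\ge1$ and $k=0$},\\[2pt]
\bigl(a(k+1),\ \log_+(1/\alpha)\bigr)&\text{if $d=1$ and $\sigma<1$}.
\end{cases}
\]
\textbf{\upshape(i) Upper bound:} We have $R_k^*\le C\min\{(\ell_*/n)^{a_*}+n^{-1/2},1\}$ for all $n\ge1$, where $C$ depends only on $d,\beta,\lambda,k,\upsilon,\kappa,\gamma$ and $\Capp$.

\smallskip\noindent\textbf{\upshape(ii) Lower bound:} Under {\upshape(L)}, we have $R_k^*\ge c\min\{(\ell_*/n)^{a_*}+n^{-1/2},1\}$ for all $n\ge1$, where $c>0$ depends only on $d,\beta,k,\kappa,\gamma,\Capp$ and $\epsilon_0$.
\end{theorem}

For example, take $d=2$ and $\kappa=\gamma=1$. The exponent in \eqref{eq:rate} tends to $1/3$ as $\beta\to\infty$, whereas the minimax exponent over $\PH\cap\PA0$ equals $1/5$ for every $\beta\ge1$. Our lower bounds use only absolutely continuous marginals, so this loss is not caused by atoms.

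The upper bound in the first case of Theorem~\ref{thm:sat} is Proposition~\ref{prop:upper}. The other two cases are supplied by the next result.

\begin{prop}\label{prop:uni}
Let $d=1$, $\beta>k+1$ and $\A=\Ahpr$, and let $C$ be as in Theorem~\ref{thm:sat}{\upshape(i)}.

\smallskip\noindent\textbf{\upshape(i)} With $a':=a(\beta\wedge2)\wedge\frac\gamma{2+\gamma}$, we have $R_\tau(\Amr)\le C\{(\log_+(n/\alpha)/n)^{a'}+n^{-1/2}\}$ for all $P\in\PH\cap\PA0$.

\smallskip\noindent\textbf{\upshape(ii)} If $\sigma<1$, then $R_k^*\le C\{(\log_+(1/\alpha)/n)^{a(k+1)}+n^{-1/2}\}$.
\end{prop}

Part~(ii) uses a weighted variant of $\Amr$ that depends on $k,\upsilon,\kappa$ and $\gamma$. We do not know whether this dependence can be avoided. Nor do we know the rate for convex classes other than $\Ahpr$ when $k=0$, $\beta>1$ and $d\ge2$, although by Theorem~\ref{thm:main}(i) no Vapnik--Chervonenkis class has a slower one.

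\section{Lower bound constructions}\label{sec:lower}

Both theorems draw their lower bounds from the following proposition.

\begin{prop}\label{prop:lower}
Assume {\upshape(L)} and that $\Ahpr\subseteq\A\subseteq\Aconv$. There exists $c>0$, depending only on $d,\beta,\kappa,\gamma,\Capp,\epsilon_0$ and, in part {\upshape(iii)}, on $k$, such that the following hold.

\smallskip\noindent\textbf{\upshape(i)} $R_k^*\ge c\{1\wedge\lambda^{d/\beta}\log_+(n/\alpha)/n\}^{a(\beta)}$.

\smallskip\noindent\textbf{\upshape(ii)} $R_k^*\ge cn^{-1/2}$.

\smallskip\noindent\textbf{\upshape(iii)} Suppose that $\beta>k+1$, and that $\A=\Ahpr$ if $k=0$. Let $\ell:=\log_+(n/\alpha)$ if $\sigma\ge1$, and $\ell:=\log_+(1/\alpha)$ otherwise. Then $R_k^*\ge c(1\wedge\ell/n)^{a'}$, where $a':=a(k+1)$ if $(d,k)\ne(1,0)$, and $a':=a(1)\vee\frac\gamma{2+\gamma}$ if $(d,k)=(1,0)$.
\end{prop}

The set that achieves \eqref{eq:app} is allowed to change with $(\xi,\Delta)$. An optimal set of large mass may therefore have margin only $\theta$ and density only $\theta^{\gamma/\kappa}$, provided that a decoy with a good margin and density is lighter by just $\theta^\gamma$. Failure to certify the optimal set then costs $\theta^\gamma$. In our constructions $\eta$ crosses $\tau$ in gaps of the support of $\mu$. They therefore do not conflict with the lemma on parameter constraints in the supplement of RCS, which assumes that $\X_\tau(\eta)\subseteq\mathcal R_\upsilon(\mu)$.

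All responses below are Bernoulli, so each distribution is determined by $\mu$ and $\eta$. Here and in Section~\ref{sec:plower}, $\theta>0$ is at most a small constant that does not depend on $n$, $\alpha$ or $\lambda$, and $\xi:=\theta^{\gamma/\kappa}$.

\paragraph{The decoy.}
Fix a smooth function $\psi:\R\to\R$, supported on $[-3,3]$, with $\psi(u)=u$ on $[-2,2]$. For $t\in(0,1]$, let $\phi(x):=c_\phi t^\beta\psi(x_1/t)$ if $\beta\le1$, and $\phi(x):=c_\phi\psi(x_1)$ if $\beta>1$. We choose $c_\phi\equiv c_\phi(d,\beta,\epsilon_0)>0$ so that $|\phi|\le\epsilon_0/6$ and $[\phi]_\beta\le1/3$. Let
\[
D:=[t,2t]\times[0,t]^{d-1},\qquad D':=[-2t,-t]\times[0,t]^{d-1}.
\]
Then $\phi\ge\Delta_0:=c_\phi t^{\beta\wedge1}$ on $D$, and $\phi<0$ on $D'$. The decoy $D$ will have mass $m\in(0,1/8]$, and the mass on $D'$ serves to raise the lower density on $D$. With $\xi_0:=\min\{m(4t)^{-d}/2,1/16\}$, call the pair $(m,t)$ \emph{admissible} if
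\begin{equation}\label{eq:adm}
2m\le\Capp\min(\xi_0^\kappa,\Delta_0^\gamma).
\end{equation}

\paragraph{The common layout.}
Take an admissible pair and an integer $L\in[1,1/(4m)]$. Let $h:\R\to[-1,1]$ be smooth, with each derivative bounded uniformly in $L$, and such that
\begin{itemize}
\item $h=0$ on $(-\infty,3]$;
\item $h=-1$ on $[10j-5,10j-4]$ for each $j\in[L]$;
\item $h=1$ on $[10j-1,10j+2]$ for each $j\in[L]$, and on $[10L,\infty)$.
\end{itemize}
Set $\eta^\circ(x):=\tau+\phi(x)+\theta h(x_1)$. The marginal $\mu$ spreads mass $m$ uniformly on $D$ and mass $1/8$ uniformly on $D'$. It gives mass $m+\theta^\gamma$ to each of $L$ hyper-rectangles $H_1,\dots,H_L$, described below. The remaining mass is spread uniformly on the \emph{walls} $[10j-5,10j-4]\times[0,1]^{d-1}$, $j\in[L]$.

\paragraph{Bumps, for part (i).}
Let $L=1$ and $H_1:=[10,10+(m+\theta^\gamma)/(2\xi)]\times[0,1]^{d-1}$, and let $\mu$ have constant density $2\xi$ on $H_1$. Fix a smooth $\varphi_0:\R^d\to[0,1]$, supported in $(-1,1)^d$, with $\varphi_0(0)=1$, and put $s:=(6[\varphi_0]_\beta\theta/\lambda)^{1/\beta}$. Choose $N\ge(4s)^{-d}$ points $z_j$ that lie within $\ell_\infty$-distance $1/4$ of the centre of $H_1$ and are at least $2s$ apart. Define
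\[
g_j(x):=2\theta\varphi_0\bigl((x-z_j)/s\bigr),\qquad\eta_0:=\eta^\circ,\qquad\eta_j:=\eta^\circ-g_j\quad(j\in[N]).
\]

\paragraph{Clusters, for part (iii).}
We use a finite set $Z\subseteq[0,1]^d$ and a polynomial $p_0$ of degree $k+1$ that vanishes on $Z$:
\begin{itemize}
\item[(A)] if $k\ge1$, then $Z:=\{0,1/k,\dots,1\}^d$ and $p_0(u)\propto\prod_{i=0}^k(u_1-i/k)$;
\item[(B)] if $k=0$ and $d\ge2$, then $Z:=\{(0,\dots,0),(1,\dots,1)\}$ and $p_0(u)\propto u_1-u_2$;
\item[(C)] if $k=0$ and $d=1$, then $Z:=\{0\}$ and $p_0(u)\propto u$.
\end{itemize}
The scaling is such that $p_0>1$ on some closed cube $U\subseteq(0,1)^d$ of positive volume. Let $s:=(\theta/c_0)^{1/(k+1)}$, for a small constant $c_0>0$. Let $y_j:=(10j,0,\dots,0)$ and $H_j:=y_j+[0,s]^d$. Put $v:=2\xi s^d$ in cases (A) and (B), and $v:=\max\{2\xi s,\theta^\gamma/\mathcal L_1(U)\}$ in case (C).

On $H_j$, the measure $\mu$ spreads mass $v$ uniformly. It divides the rest of the mass of $H_j$ equally among the \emph{clusters} $y_j+s\bigl(\bar B_{\sqrt v}(z)\cap[0,1]^d\bigr)$, $z\in Z$, uniformly within each. Fix a smooth $\varphi_1$, supported on $[-1,2]^d$ and equal to one on $[0,1]^d$, and define
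\[
g_j(x):=\theta\,p_0\bigl((x-y_j)/s\bigr)\varphi_1(x-y_j),\qquad\eta_0:=\eta^\circ-\sum_{j=1}^Lg_j,\qquad\eta_j:=\eta_0+g_j\quad(j\in[L]).
\]
As in RCS, each $\eta_j$ leaves just one of many candidate sets intact. The new feature is that $g_j$ is extremely smooth, and yet it is nearly invisible, because the clusters lie at its zeros. In case (B), for instance, a hyper-rectangle that collects both clusters must reach almost to the other corners of $H_j$, about which the clusters carry almost no information.

\newpage
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{theorem}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetheorem}{S\arabic{theorem}}
\begin{center}\Large Supplementary material\end{center}

\section{Proofs of the upper bounds}

The class $\Ahpr$ has VC dimension $2d$, and the class of sets $\{p\ge0\}$ with $p\in\Pi_j$ has VC dimension at most $\dim\Pi_j$. By Sauer's lemma, $\mathcal S$ therefore picks out at most $(n+1)^V$ subsets from any $n$ points. Define the events
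\[
\mathcal E_1:=\{\eta\in\hat\F\},\qquad
\mathcal E_2:=\bigl\{N(S)\ge n\mu(S)/2\text{ for all $S\in\mathcal S$ with }n\mu(S)\ge32\Lambda_1\bigr\}.
\]
Hoeffding's inequality, applied conditionally on the covariates, and a union bound give $\Prob(\mathcal E_1^c)\le2(n+1)^Ve^{-\Lambda_\alpha}=\alpha/(n+1)$ for $P\in\PH$. Since $\log\{4n(2n+1)^V\}\le2\Lambda_1$, Lemma~\ref{lem:conc}(ii) with $\delta=1/n$ gives $\Prob(\mathcal E_2^c)\le1/n$. We also write $\Xi_n:=\sup_{A\in\A}|\hat\mu_n(A)-\mu(A)|$.

Say that $x\in\R^d$ is \emph{$(t,\pi)$-detectable} if, for every $f\in\F$ with $f(x)<\tau$, there exists $S\in\mathcal S$ with $\mu(S)\ge\pi$ such that either $\eta-f\ge t$ on $S$ or $\eta-f\le-t$ on $S$.

\begin{lemma}\label{lem:detect}
Let $P\in\PH$ and $\vc(\A)<\infty$, and suppose that $t\in(0,1]$ and $n\pi t^2\ge32\Lambda_\alpha$. If every point of $A\in\A$ is $(t,\pi)$-detectable, then $R_\tau(\Amr)\le2\{M_\tau-\mu(A)\}_++Cn^{-1/2}$, where $C$ depends only on $\vc(\A)$.
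\end{lemma}

\begin{proof}
Work on $\mathcal E_1\cap\mathcal E_2$. Suppose that $f(x)<\tau$ for some $x\in A$ and $f\in\hat\F$, and take $S$ from the definition of detectability. Then $N(S)t^2\ge16\Lambda_\alpha$. But both $\eta$ and $f$ belong to $\hat\F$, so
\[
N(S)t\le\Bigl|\sum_{i:X_i\in S}(\eta-f)(X_i)\Bigr|<\sqrt{2N(S)\Lambda_\alpha},
\]
a contradiction. Thus $A\subseteq\hat\X$, and so $\mu(\Amr)\ge\mu(A)-2\Xi_n$. Since $\Amr$ is safe on $\mathcal E_1$, which has probability at least $1/2$,
\[
R_\tau(\Amr)\le2\E\{M_\tau-\mu(\Amr)\}_+\le2\{M_\tau-\mu(A)\}_++4\E\Xi_n+4/n.
\]
The result follows from Lemma~\ref{lem:conc}(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
On $\mathcal E_1$ we have $\Amr\subseteq\hat\X\subseteq\X_\tau(\eta)$, which proves the first claim.

Let $b:=\beta\wedge(k+1)$, $\theta:=(K\lambda^{d/b}\Lambda_\alpha/n)^{a(b)/\gamma}$ and $\xi:=\theta^{\gamma/\kappa}$, where $K$ is a large constant. The regret is at most one and $\Lambda_\alpha\le C\log_+(n/\alpha)$, so we may assume that $\theta\le1$. By \eqref{eq:app}, we can choose $A\in\A$ with
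\begin{equation}\label{eq:A}
A\subseteq\X_\xi(\omega_k)\cap\X_{\tau+\theta}(\eta)\quad\text{and}\quad\mu(A)\ge M_\tau-3\Capp\theta^\gamma.
\end{equation}
Take $x\in A$ and $f\in\F$ with $f(x)<\tau$. Put $g:=\eta-f$, $p:=T^b_xg$ and $r:=\{\upsilon\theta/(4\lambda)\}^{1/b}<1$. Then $p\in\Pi_k\cap\Pi_{\lceil\beta\rceil-1}$ and $p(x)>\theta$, while $|g-p|\le2\lambda r^b=\upsilon\theta/2$ on $\bar B_r(x)$.

Since $\omega_k(x)\ge\xi$, one of the two sets $\bar B_r(x)\cap\{\pm p\ge\upsilon\theta\}\in\mathcal S$ has mass at least $\xi r^d/2$. On that set, $g$ has constant sign and $|g|\ge\upsilon\theta/2$. Hence $x$ is $(t,\pi)$-detectable with $t=\upsilon\theta/2$ and $\pi=\xi r^d/2$. Finally, $n\pi t^2=K\Lambda_\alpha\upsilon^2(\upsilon/4)^{d/b}/8$, so Lemma~\ref{lem:detect} applies when $K$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uni}{\upshape(i)}]
Let $b:=\beta\wedge2$, $\theta:=(K\Lambda_\alpha/n)^{a'/\gamma}$ and $\xi:=\theta^{\gamma/\kappa}$; again we may assume that $\theta\le1$. Choose $A$ as in \eqref{eq:A} with $k=0$. The case $A=\emptyset$ is immediate from Lemma~\ref{lem:detect}, so write $A=[u,v]$ and let
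\[
A':=\{x\in A:\mu([u,x])\ge\theta^\gamma\text{ and }\mu([x,v])\ge\theta^\gamma\}.
\]
Then $A'\in\Ahpr$ and $\mu(A')\ge\mu(A)-2\theta^\gamma$.

Take $x\in A'$ and $f\in\F$ with $f(x)<\tau$, and put $g:=\eta-f$ and $r:=\{\theta/(4\lambda)\}^{1/b}$. For $|z-x|\le r$ we have $g(z)\ge\theta/2+g'(x)(z-x)$. So $g\ge\theta/2$ on one of $[x,x+r]$ and $[x-r,x]$; by symmetry, suppose it is the first. If $x+r\le v$, then this interval is a ball of radius $r/2$ centred in $A$, so it has mass at least $\xi r/2$. Otherwise it contains $[x,v]$, so it has mass at least $\theta^\gamma$.

Thus every point of $A'$ is $(\theta/2,\pi)$-detectable with $\pi=\min(\xi r/2,\theta^\gamma)\ge c\theta^{\gamma/a'-2}$. Since $n\pi\theta^2\ge cK\Lambda_\alpha$, we may apply Lemma~\ref{lem:detect} to $A'$.
\end{proof}

The proof of part~(ii) uses Lemma~\ref{lem:gap}: the optimal interval has mass bounded away from zero. Either it is short, and there are only a few places where it can be, or it is long, and there is information to spare.

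\begin{proof}[Proof of Proposition~\ref{prop:uni}{\upshape(ii)}]
Replacing $\alpha$ by $\alpha\wedge1/2$ does not change $\ell:=\log_+(1/\alpha)$, so assume that $\alpha\le1/2$. Put
\[
b:=k+1,\quad\bar k:=k+2,\quad b':=\beta\wedge\bar k>b,\quad q:=2+\gamma/\kappa+1/b,\quad\upsilon':=\upsilon\wedge8^{-b},\quad c_1:=\frac{\upsilon'}{4\lambda\bar k3^{\bar k}}.
\]
Let $\theta:=(K\ell/n)^{1/q}$, which we may assume to be at most one, and let $\xi:=\theta^{\gamma/\kappa}$. Define $s_j:=2^j(c_1\theta)^{1/b}$ and $n_j:=\lfloor n\xi s_j/(32\bar k^2)\rfloor$ for $0\le j\le J$, where $J\ge0$ is the largest integer with $s_J\le(c_1\theta)^{1/b'}$. Since $n\xi s_0=c_1^{1/b}K\ell\theta^{-2}=c_1^{1/b}(K\ell)^{1-2/q}n^{2/q}$, we have for large $K$ that
\begin{equation}\label{eq:nj}
n\xi s_0\ge512\bar k\Lambda_1\quad\text{and}\quad n_j\theta^2\ge cK2^j\ell,
\end{equation}
with $c$ not depending on $K$.

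\emph{The procedure.} A \emph{window} of level $j$ is an interval $W=[(i-2)s_j,(i+2)s_j]$, $i\in\mathbb Z$, that contains a covariate. Give it the weight $w_W:=2^{-j}\hat\mu_n(W)/10$. Each point lies in at most five windows of each level, so $\sum_Ww_W\le1$.

We thin the sample in $W$ by repeatedly removing a barycentric spanner \citep{ak}. Among the vectors $(1,X_i,\dots,X_i^{k+1})$ with $X_i\in W$ that have not yet been removed, choose a basis of their span that has maximal volume, and remove it. By Cramer's rule, each of these vectors is a combination of the basis with coefficients in $[-1,1]$. Perform $n_j$ such rounds, or fewer if the points run out, and let $F_W$ be the set of removed indices. Then $|F_W|\le\bar kn_j$. Moreover, for all $p\in\Pi_{k+1}$ and $t>0$,
\begin{equation}\label{eq:thin}
\bigl|\{i:X_i\in W,\ |p(X_i)|\ge t\}\bigr|\ge\bar kn_j\quad\Longrightarrow\quad\bigl|\{i\in F_W:|p(X_i)|\ge t/\bar k\}\bigr|\ge n_j.
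\end{equation}
Indeed, at the start of each round some point with $|p(X_i)|\ge t$ remains, so the basis chosen in that round includes a point with $|p(X_i)|\ge t/\bar k$.

For $\delta\in(0,1)$, let $\hat\F_\delta$ consist of those $f\in\F$ such that, for every level $j$, every window $W$ of that level and every interval $I$,
\begin{equation}\label{eq:window}
\Bigl|\sum_{i\in F_W:X_i\in I}\{Y_i-f(X_i)\}\Bigr|<\sqrt{2\bar kn_j\log\{2/(\delta w_W)\}}.
\end{equation}
Each such sum is a difference of two partial sums, once $F_W$ is ordered by the covariates. So Lemma~\ref{lem:conc}(i), applied conditionally on the covariates, gives $\Prob(\eta\in\hat\F_\delta)\ge1-\delta$. Define $\hat A$ in the same way as $\Amr$, but with $\hat\F_\alpha$ in place of $\hat\F$. It is safe with probability at least $1-\alpha$ under every $P\in\PH$.

\emph{The regret.} Fix $\delta\in(0,\alpha]$ and let $\theta_\delta:=\theta\{\log_+(1/\delta)/\ell\}^{1/2}\ge\theta$. We claim that, on $\mathcal E_2\cap\{\eta\in\hat\F_\delta\}$,
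\begin{equation}\label{eq:claim}
M_\tau-\mu(\hat A)\le6\Capp\theta_\delta^\gamma+2\Xi_n.
\end{equation}
Choose $A\in\A$ with $A\subseteq\X_\xi(\omega_k)\cap\X_{\tau+\theta_\delta}(\eta)$ and $\mu(A)\ge M_\tau-3\Capp\theta_\delta^\gamma$. If $M_\tau=0$ or $\mu(A)<M_\tau/2$, then \eqref{eq:claim} is immediate. By Lemma~\ref{lem:gap}, we may therefore assume that $\mu(A)\ge m_0/2$. It now suffices to rule out the existence of $x\in A$ and $f\in\hat\F_\alpha\subseteq\hat\F_\delta$ with $f(x)<\tau$.

Suppose that they exist, and put $g:=\eta-f$. Let $j$ be the smallest level with $s_j\ge\mathcal L_1(A)$, or $j:=J$ if there is none. Choose $W=[(i-2)s_j,(i+2)s_j]$ with $\bar B_{s_j}(x)\subseteq W\subseteq\bar B_{3s_j}(x)$. Let $p:=T_x^bg$ if $j=0$, and $p:=T_x^{b'}g$ if $j\ge1$. In both cases $p\in\Pi_{k+1}$, $p(x)>\theta_\delta$ and
\begin{equation}\label{eq:taylor}
|g-p|\le2\lambda3^{\bar k}c_1\theta=\upsilon'\theta/(2\bar k)\quad\text{on }W.
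\end{equation}
For any $t>0$, the polynomial $p^2-t^2$ has degree at most $2(k+1)$. Hence $\{|p|\ge t\}$ is a union of at most $\bar k$ intervals, on each of which $p$ has constant sign. Next,
\begin{equation}\label{eq:mass}
\mu\bigl(W\cap\{|p|\ge\upsilon'p(x)\}\bigr)\ge\xi s_j/(8\bar k).
\end{equation}
For $j=0$, this holds because $p\in\Pi_k$ and $\omega_k(x)\ge\xi$. For $j\ge1$, the set $A$ contains a closed interval of length $s_j/2$ that contains $x$. By \eqref{eq:remez}, $|p|\ge\upsilon'p(x)$ on at least half of this interval, and hence on a closed sub-interval of length at least $s_j/(4\bar k)$. Since $\omega_0\ge\xi$ at the midpoint of the sub-interval, \eqref{eq:mass} follows.

One of the sets $W\cap\{\pm p\ge\upsilon'p(x)\}\in\mathcal S$ has mass at least $\xi s_j/(16\bar k)$. By \eqref{eq:nj} and $\mathcal E_2$, it contains at least $\bar kn_j$ covariates; in particular, $W$ is a window. Now \eqref{eq:thin} provides an interval $I$ that contains $X_i$ for at least $n_j/\bar k$ indices $i\in F_W$, and on which $p$ has constant sign and $|p|\ge\upsilon'\theta_\delta/\bar k$. Using \eqref{eq:taylor}, and then \eqref{eq:window} for both $\eta$ and $f$, we obtain
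\begin{equation}\label{eq:contra}
\frac{\upsilon'n_j\theta_\delta}{2\bar k^2}\le\Bigl|\sum_{i\in F_W:X_i\in I}g(X_i)\Bigr|<2\sqrt{2\bar kn_j\log\{2/(\delta w_W)\}}.
\end{equation}
It remains to bound the weight. On $\mathcal E_2$ we have $w_W\ge2^{-j}\mu(W)/20$. If $s_j\ge\mathcal L_1(A)$, then $W\supseteq A$ and $\mu(W)\ge m_0/2$. Otherwise $j=J$, and then \eqref{eq:mass} and the inequality $2^{J+1}>\theta^{-(1/b-1/b')}$ give $\log\{1/\mu(W)\}\le C\log_+(1/\theta)\le C2^J$. In either case $\log\{2/(\delta w_W)\}\le C2^j\log_+(1/\delta)$. Thus \eqref{eq:contra} implies that $n_j\theta^2\le C2^j\ell$, with $C$ not depending on $K$. For large $K$ this contradicts \eqref{eq:nj}, which proves \eqref{eq:claim}.

Integrating this tail bound, and using $\theta_{\delta\wedge\alpha}\le\theta\log_+^{1/2}(1/\delta)$, we find that
\[
R_\tau(\hat A)\le2\E\{M_\tau-\mu(\hat A)\}_+\le12\Capp\theta^\gamma\int_0^1\log_+^{\gamma/2}(1/\delta)\,d\delta+4\E\Xi_n+\frac2n.
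\]
Since $\gamma/q=a(k+1)$, the result follows from Lemma~\ref{lem:conc}(iii).
\end{proof}

\section{Proofs of the lower bounds}\label{sec:plower}

We first fix $\upsilon_0$. For $k\ge1$, the map $p\mapsto\max_{z\in Z}|p(z)|$, with $Z$ as in case (A), is a norm on $\Pi_k$. We may therefore choose $\upsilon_0\le(32d)^{-k}$ such that
\begin{equation}\label{eq:norming}
\max_{z\in Z}|p(z)|\ge2\upsilon_0\max_{z\in[0,1]^d}|p(z)|\quad\text{for all }p\in\Pi_k.
\end{equation}
We will use two elementary facts about the seminorm $[\cdot]_\beta$. If $f$ is smooth, and $f$ and its derivatives of order at most $\lceil\beta\rceil$ are bounded by one, then Taylor's theorem bounds $[f]_\beta$ in terms of $d$ and $\beta$. Also, $[f(\cdot/s)]_\beta\le s^{-\beta}[f]_\beta$ for $s\in(0,1]$.

\begin{lemma}\label{lem:decoy}
{\upshape(i)} Suppose that $\upsilon\le\upsilon_0$, and that $\mu$ is uniform on each of $D$ and $D'$, with $\mu(D)=m$ and $\mu(D')\ge1/8$. Then $\omega_k\ge\xi_0$ on $D$.

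{\upshape(ii)} There exists $C_0\equiv C_0(d,\beta,\kappa,\gamma,\epsilon_0)$ with the following properties. If $\Capp\ge C_0$, then $(1/8,1)$ is admissible. If $\sigma>1$, or if $\sigma=1$ and $\Capp\ge C_0$, then every sufficiently small $m$ belongs to an admissible pair.
\end{lemma}

\begin{proof}
(i) Take $x\in D$ and $p\in\Pi_k$ with $p(x)=1$, and consider the mass of $\bar B_r(x)\cap\{|p|\ge\upsilon\}$. By Lemma~\ref{lem:remez}(ii), it is at least $m(r/t)^d/2$ for $r\le t$. It is therefore at least $m/2\ge m\{r/(4t)\}^d/2$ for $t<r<4t$. For $r\ge4t$, the ball contains $Q:=[-2t,2t]\times[0,t]^{d-1}$, and Lemma~\ref{lem:remez}(i) with $E=D'$ shows that the mass is at least $1/16$.

(ii) Write $\beta_1:=\beta\wedge1$ and take $t:=m^{\kappa/(\beta_1\gamma+d\kappa)}$. Then $t^{\beta_1\gamma}=(m/t^d)^\kappa=m^{1/\sigma}\le1$. So \eqref{eq:adm} holds whenever $\Capp\ge C_1m^{1-1/\sigma}$, for some $C_1\equiv C_1(d,\beta,\kappa,\gamma,\epsilon_0)$. It remains to take $C_0\ge C_1$ large enough that $(1/8,1)$ satisfies \eqref{eq:adm}.
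\end{proof}

In particular, under (L) there is an admissible pair that depends only on $d,\beta,\kappa,\gamma,\Capp$ and $\epsilon_0$. We call it the \emph{fixed pair}, and take it to be $(1/8,1)$ when $\Capp\ge C_0$.

\begin{lemma}\label{lem:layout}
In the common layout of Section~\ref{sec:lower}, suppose that $\theta^\gamma\le m$. Let $\eta=\eta^\circ-g$, where $g$ is supported on $\{x:h(x_1)=1\}$, $|g|\le\epsilon_0/6$ and $[g]_\beta\le\lambda/3$. Then, for small $\theta$:

{\upshape(i)} $\eta\in\F$, and $\eta$ takes values in $[\epsilon_0/2,1-\epsilon_0/2]$;

{\upshape(ii)} every safe convex set $A$ satisfies $\mu(A)\le m\vee\max_{j\in[L]}\mu(A\cap H_j)$;

{\upshape(iii)} if $g=0$ and $\omega_k\ge\xi$ on some $H_j$, then $M_\tau=m+\theta^\gamma$ and $P\in\PA k$.
\end{lemma}

\begin{proof}
Part~(i) holds as soon as $\theta\le\epsilon_0/6$ and $\theta[h]_\beta\le1/3$.

For (ii), note that $\eta<\tau$ on $D'$ and on the walls, so these carry none of the mass of $A$. Suppose that $A$ has positive mass in two of $D,H_1,\dots,H_L$. Since $\mu$ is absolutely continuous and $A$ is convex, $A$ contains a ball in one of them and a point of the other. Both lie in $\R\times[0,1]^{d-1}$, so their convex hull meets a wall in a set of positive Lebesgue measure. This is impossible, because $A$ is safe.

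For (iii), we have $\eta=\tau+\theta$ on $H_j$, so $M_\tau=m+\theta^\gamma$ by (ii). Now consider \eqref{eq:app} at a pair $(\xi',\Delta')$. If $\xi'\le\xi$ and $\Delta'\le\theta$, then we use $H_j$. Otherwise, $\Capp\{(\xi')^\kappa+(\Delta')^\gamma\}\ge\theta^\gamma$. In that case we use $D$ if $\xi'\le\xi_0$ and $\Delta'\le\Delta_0$, as Lemma~\ref{lem:decoy}(i) permits. Failing this, we use $\emptyset$, since then $\Capp\{(\xi')^\kappa+(\Delta')^\gamma\}\ge2m\ge M_\tau$ by \eqref{eq:adm}.
\end{proof}

We now isolate the testing argument. A \emph{configuration at level $\theta$} consists of distributions $P_0,\dots,P_N\in\PH$ with Bernoulli responses and a common marginal $\mu$. Their regression functions $\eta_j$ take values in $[\epsilon_0/2,1-\epsilon_0/2]$, and the differences $\eta_j-\eta_0$, $j\in[N]$, have disjoint supports. Either $P_0$ is labelled \emph{clean} and all the others \emph{spoilt}, or the reverse. We require that, for some $M$:
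\begin{itemize}
\item each clean distribution belongs to $\PA k$, has $M_\tau=M$, and has no safe set in $\A$ of mass greater than $M$;
\item each $A\in\A$ that is safe for some spoilt distribution is safe for all clean ones, and has $\mu(A)\le M-\theta^\gamma$.
\end{itemize}
The next lemma combines a standard mixture argument \citep{is} with a constrained risk inequality of the type due to \citet{bl}, which RCS also use.

\begin{lemma}\label{lem:testing}
Let $\alpha\le1-\epsilon_0$, $q>0$, $\Gamma\ge1$ and $\theta_0\in(0,1]$. Suppose that for each $\theta\in(0,\theta_0]$ there is a configuration at level $\theta$ with $\max_j\int(\eta_j-\eta_0)^2\,d\mu\le C_2\theta^q/\Gamma$. Then
\[
R_k^*\ge c\{1\wedge\Gamma\log_+(1/\alpha)/n\}^{\gamma/q}.
\]
If also $\log N\ge C_2^{-1}\log(e\Gamma/\theta)$ for each such $\theta$, then $\log_+(1/\alpha)$ may be replaced by $\log_+(n/\alpha)$. Here $c>0$ depends only on $q,\gamma,\theta_0,C_2$ and $\epsilon_0$.
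\end{lemma}

\begin{proof}
Let $\ell$ be the relevant logarithm. Take $\theta:=c_2(1\wedge\Gamma\ell/n)^{1/q}$ for a small $c_2\le\theta_0$, and put $T:=n\theta^q/\Gamma\le c_2^q\ell$. We first check that $T\le Cc_2^q\log(N/\alpha)$, with $C$ not depending on $c_2$. For $\ell=\log_+(1/\alpha)$, this holds because $\log(1/\alpha)\ge\epsilon_0$. For $\ell=\log_+(n/\alpha)$, we have
\[
\ell\le1+T+\log(\Gamma\theta^{-q})+\log(1/\alpha)\le T+C\log(N/\alpha),
\]
which gives the claim when $c_2^q\le1/2$. So, with $c_3:=\epsilon_0^2/32$, we can choose $c_2$ such that
\[
x:=\frac{4n}{\epsilon_0}\max_{j\in[N]}\int(\eta_j-\eta_0)^2\,d\mu\le c_3\log(N/\alpha).
\]
Since $\eta_j(1-\eta_j)\ge\epsilon_0/4$, both $\chi^2(P_j^{\otimes n},P_0^{\otimes n})$ and $\chi^2(P_0^{\otimes n},P_j^{\otimes n})$ are at most $e^x-1$. Because the supports are disjoint, the likelihood ratios $dP_j^{\otimes n}/dP_0^{\otimes n}$, $j\in[N]$, are uncorrelated under $P_0^{\otimes n}$. Hence $\bar P:=N^{-1}\sum_{j=1}^NP_j^{\otimes n}$ satisfies $\chi^2(\bar P,P_0^{\otimes n})\le(e^x-1)/N$.

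Let $\hat A$ control the Type~I error, and let $G$ be the event that $\hat A$ is safe for at least one spoilt distribution. Each spoilt distribution gives $G$ probability at least $1-\alpha$. Under a clean distribution, $R_\tau(\hat A)\ge\theta^\gamma\Prob(G)$. It therefore suffices to find a clean distribution under which $\Prob(G)\ge\epsilon_0/2$.

If $\alpha\ge1/(16N)$, then $e^x-1\le(16N)^{2c_3}-1\le32c_3N$ by Bernoulli's inequality. The total variation distance between $\bar P$ and $P_0^{\otimes n}$ is then at most $\sqrt{32c_3}/2=\epsilon_0/2$. So the average of $\Prob(G)$ over the clean distributions is at least $1-\alpha-\epsilon_0/2\ge\epsilon_0/2$.

If $\alpha<1/(16N)$, then $e^x\le\alpha^{-2c_3}\le\alpha^{-1/2}$. One of $P_0$ and $P_1$ is clean and the other is spoilt. By the Cauchy--Schwarz inequality, the clean one gives $G^c$ probability at most $(\alpha e^x)^{1/2}\le\alpha^{1/4}\le1/2$.
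\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}{\upshape(i)}]
Use the bump construction with the fixed pair. Label $P_0$ clean and $P_1,\dots,P_N$ spoilt. For small $\theta$, all sides of $H_1$ have length at least one, $s\le1/4$, $2\theta\le\epsilon_0/6$ and $\theta^\gamma\le2^{-d-1}m$. The functions $g_j$ then have disjoint supports in $H_1$, and $[g_j]_\beta\le2\theta s^{-\beta}[\varphi_0]_\beta=\lambda/3$. By Lemma~\ref{lem:remez}(ii), $\omega_k\ge\xi$ on $H_1$. So Lemma~\ref{lem:layout} shows that every $P_j$ belongs to $\PH$, and that $P_0$ has the properties required of a clean distribution, with $M=m+\theta^\gamma$.

Suppose that $A\in\A$ is safe for $P_j$, where $j\in[N]$. It is safe for $P_0$ because $\eta_j\le\eta_0$. As $\eta_j(z_j)<\tau$, the point $z_j$ is not in the interior of $A$, so $A$ lies in a closed half-space with $z_j$ on its boundary. Now $H_1$ contains a copy of itself that is shrunk by a factor of two and centred at $z_j$, and half of this copy lies outside the half-space. Therefore
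\[
\mu(A\cap H_1)\le(1-2^{-d-1})(m+\theta^\gamma)\le m,
\]
and $\mu(A)\le m$ by Lemma~\ref{lem:layout}(ii). We thus have a configuration at level $\theta$.

With $\Gamma:=\lambda^{d/\beta}$ and $q:=2+\gamma/\kappa+d/\beta$, we have $\int g_j^2\,d\mu\le8\theta^2\xi(2s)^d\le C\theta^q/\Gamma$. Moreover, $\log N\ge d\log\{1/(4s)\}\ge c\log(e\Gamma/\theta)$ for small $\theta$. Lemma~\ref{lem:testing} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}{\upshape(ii)}]
Use the fixed pair, and let $y:=(10,0,\dots,0)$, $D_0:=D$, $D_1:=D+y$ and $\zeta:=\epsilon_0m/(4\sqrt n)$. For $i\in\{0,1\}$, let $P_i$ have regression function $\tau+\phi(x)+\phi(x-y)$, which belongs to $\F$. Its marginal spreads mass $m$ uniformly on $D_i$ and mass $m-\zeta$ uniformly on $D_{1-i}$, and spreads the remainder uniformly on $D'\cup(D'+y)$.

The set $D'+y$ acts as a wall. As in Lemma~\ref{lem:layout}(ii), a safe convex set therefore has positive mass in at most one of $D_0$ and $D_1$. Hence $M_\tau=m$, and $P_i\in\PA k$ by Lemma~\ref{lem:decoy}(i) and \eqref{eq:adm}. Since $\chi^2(P_1,P_0)\le3\zeta^2/m$, the total variation distance between $P_0^{\otimes n}$ and $P_1^{\otimes n}$ is at most $\frac12(e^{3n\zeta^2/m}-1)^{1/2}\le\epsilon_0/2$.

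The two distributions have the same safe sets. Let $G_i$ be the event that $\hat A$ is safe and $\Leb(\hat A\cap D_i)=0$. Then $G_0\cup G_1$ is the event that $\hat A$ is safe, so
\[
P_0^{\otimes n}(G_0)+P_1^{\otimes n}(G_1)\ge1-\alpha-\epsilon_0/2\ge\epsilon_0/2.
\]
Under $P_i$, the loss on $G_i$ is at least $\zeta$. One of the two regrets is therefore at least $\epsilon_0\zeta/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}{\upshape(iii)}]
Use the cluster construction, with $N=L$. Label $P_0$ spoilt and $P_1,\dots,P_L$ clean. Let $\varsigma:=\min(\gamma,\gamma/\kappa)/2$. If $\sigma\ge1$, then take $m:=\theta^\varsigma$ and $L:=\lfloor1/(4m)\rfloor$, with $t$ given by Lemma~\ref{lem:decoy}(ii). If $\sigma<1$, then take the fixed pair and $L:=1$. In both cases, each of $\xi$, $v$ and $\theta^\gamma$ is $O(\theta^{2\varsigma})=o(m)$ as $\theta\to0$. For small $\theta$, the clusters are therefore disjoint, each has mass at least $m/(2|Z|)\ge\xi\vee\theta^\gamma$, and $U\subseteq[\sqrt v,1-\sqrt v]^d$.

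\emph{Smoothness.} As $p_0$ has degree $k+1$ and $s\le1$, the coefficients of the polynomial $\theta p_0(\cdot/s)=c_0s^{k+1}p_0(\cdot/s)$ are at most $Cc_0$ in absolute value. The $g_j$ have disjoint supports, contained in $\{x:h(x_1)=1\}$. So we can choose $c_0\equiv c_0(d,\beta,k,\epsilon_0)$ such that the sum $g$ of any subset of them satisfies $|g|\le\epsilon_0/6$ and $[g]_\beta\le1/3$. Lemma~\ref{lem:layout} thus applies to each of $\eta_0,\dots,\eta_L$.

\emph{Lower density.} Let $x\in H_j$, and let $p\in\Pi_k$ satisfy $p(x)=1$. For $r\le s$, Lemma~\ref{lem:remez}(ii) gives $\mu\bigl(\bar B_r(x)\cap\{|p|\ge\upsilon\}\bigr)\ge\xi r^d$, because the density on $H_j$ is at least $2\xi$. For $s<r<1$, the ball contains $H_j$. We claim that $|p|\ge\upsilon$ throughout some cluster, which then supplies mass at least $\xi$. This is trivial for $k=0$. For $k\ge1$ and small $v$, it follows from \eqref{eq:norming} after rescaling, because the Lipschitz constant on $[0,1]^d$ of a member of $\Pi_k$ is at most $C$ times its supremum norm there. Hence $\omega_k\ge\xi$ on $H_j$. By Lemma~\ref{lem:layout}, $P_j$ has the properties required of a clean distribution, with $M=m+\theta^\gamma$.

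\emph{Loss.} We have $\eta_j=\tau+\theta$ on the support of $g_j$, and $\eta_j=\eta_0$ elsewhere. So any $A\in\A$ that is safe for $P_0$ is safe for every $P_j$. Moreover, $\eta_0<\tau$ on $y_j+sU$, so $A$ has no mass there. In case (C), it follows that $A$ misses mass at least $v\mathcal L_1(U)\ge\theta^\gamma$ from $H_j$.

In cases (A) and (B), we show that $A$ misses an entire cluster of $H_j$. Suppose not. Then $A$ contains $y_j+s[\sqrt v,1-\sqrt v]^d$. In case (B) this is because $A$ is a hyper-rectangle. In case (A), choose a point of $A$ from each of the $2^d$ corner clusters. Any linear functional is at least as large at one of these points as it is anywhere on the inner cube, so their convex hull contains that cube. But then $A\supseteq y_j+sU$, a contradiction.

Thus $\mu(A\cap H_j)\le m$ for every $j$ in all three cases, and $\mu(A)\le m$ by Lemma~\ref{lem:layout}(ii). We have a configuration at level $\theta$.

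\emph{Information.} We have $|g_j|\le C\theta$ on $H_j$, and $|g_j|\le C\theta\sqrt v$ on its clusters. Therefore $\int g_j^2\,d\mu\le C\theta^2v\le C\theta^q$, where $q:=2+\gamma/\kappa+d/(k+1)$ in cases (A) and (B), and $q:=2+\min(\gamma,1+\gamma/\kappa)$ in case (C). In each case $\gamma/q=a'$. When $\sigma\ge1$, we also have $\log L\ge c\log(e/\theta)$. The result follows from Lemma~\ref{lem:testing} with $\Gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}{\upshape(ii)} and~\ref{thm:sat}{\upshape(ii)}]
Theorem~\ref{thm:main}(ii) is the combination of parts (i) and (ii) of Proposition~\ref{prop:lower}. For Theorem~\ref{thm:sat}(ii), note that $\sigma<1$ is equivalent to $\gamma>d+\gamma/\kappa$. When $d=1$, this is in turn equivalent to $a(1)>\gamma/(2+\gamma)$. Parts (ii) and (iii) of the proposition therefore give the claim, except in two situations.

If $d\ge2$ and $\sigma<1$, then part~(iii) has only $\log_+(1/\alpha)$. But here $\gamma>2$, so $a_*=a(k+1)>\gamma/(2+\gamma)>1/2$. Hence $\{\log_+(n/\alpha)/n\}^{a_*}\le C\{\log_+(1/\alpha)/n\}^{a_*}+Cn^{-1/2}$, which suffices.

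If $(d,k)=(1,0)$ and $\sigma\ge1$, then part~(iii) provides the exponent $\gamma/(2+\gamma)$, and we also need the exponent $a(\beta\wedge2)$. For $\beta\le2$ it comes from part~(i). For $\beta>2$ it comes from part~(iii) with $k=1$ and $\upsilon=\upsilon_0(1,1)$, because $\PA1\subseteq\PA0$.
\end{proof}

\section{Parameter constraints and density regularity}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Let $y:=M_\tau/(4\Capp)$, $\xi:=y^{1/\kappa}$ and $\Delta:=y^{1/\gamma}$. The right-hand side of \eqref{eq:app} is positive, so some $x$ has $\omega_0(x)\ge\xi$ and $\eta(x)\ge\tau+\Delta$. Thus $\Delta\le1-\tau$, which is the upper bound. With $r:=(\Delta/\lambda)^{1/(\beta\wedge1)}<1$, the cube $\bar B_r(x)\in\A$ is contained in $\X_\tau(\eta)$. Hence $M_\tau\ge\xi r^d=y^\sigma\lambda^{-d/(\beta\wedge1)}$, which rearranges to the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
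(i) Let $x\in\mathcal R_\upsilon(\mu)$ and $r\in(0,1)$, and put $\bar f:=\sup_{B_{(1+\upsilon)r}(x)}f_\mu$, which is finite. If $p\in\Pi_k$ and $p(x)=1$, then \eqref{eq:remez} shows that $\bar B_r(x)\cap\{|p|<\upsilon'\}$ has Lebesgue measure at most $\upsilon r^d/2$. Therefore
\[
\mu\bigl(\bar B_r(x)\cap\{|p|\ge\upsilon'\}\bigr)\ge\upsilon r^d\bar f-\upsilon r^d\bar f/2\ge\upsilon r^df_\mu(x)/2.
\]
It follows that $\mathcal R_\upsilon(\mu)\cap\X_\xi(f_\mu)\subseteq\X_{\upsilon\xi/2}(\omega_{k,\upsilon'})$, which gives the inclusion of classes.

(ii) Since $\Capp\ge C_0$, the fixed pair is $(1/8,1)$. In the proofs of parts (i) and (ii) of Proposition~\ref{prop:lower}, the non-empty sets used to verify \eqref{eq:app} are $H_1$, $D$ and $D+y$. Each has sides of length at least one, carries a constant density, and lies at distance at least two from the rest of the support. Each is therefore contained in $\mathcal R_\upsilon(\mu)$. The density is $2\xi$ on $H_1$, and is $1/8\ge\xi_0$ on the decoy being used. So the same verification shows that the relevant distributions belong to $\PA+$.
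\end{proof}

\section{Auxiliary results}

The Remez inequality of \citet{bg} states that, for a convex body $Q\subseteq\R^d$, a set $E\subseteq Q$ of positive measure and $p\in\Pi_k$, we have $\sup_Q|p|\le\{4d\Leb(Q)/\Leb(E)\}^k\sup_E|p|$. Consequently, if $k\ge1$, $\sup_Q|p|\ge1$ and $\upsilon>0$, then
\begin{equation}\label{eq:remez}
\Leb\bigl(Q\cap\{|p|<\upsilon\}\bigr)\le4d\upsilon^{1/k}\Leb(Q).
\end{equation}

\begin{lemma}\label{lem:remez}
Let $\upsilon\le(32d)^{-k}$, let $Q\in\Ahpr$ have positive volume, and let $p\in\Pi_k$ satisfy $p(x)=1$ for some $x\in Q$.

{\upshape(i)} If $E\subseteq Q$ and $\Leb(E)\ge\Leb(Q)/4$, then $\Leb(E\cap\{|p|\ge\upsilon\})\ge\Leb(E)/2$.

{\upshape(ii)} If $\mu\ge f_0\Leb$ on $Q$, and all sides of $Q$ have length at least $r$, then $\mu\bigl(\bar B_r(x)\cap\{|p|\ge\upsilon\}\bigr)\ge f_0r^d/2$.
\end{lemma}

\begin{proof}
Part~(i) is trivial for $k=0$, and otherwise follows from \eqref{eq:remez}, whose right-hand side is at most $\Leb(Q)/8$. For (ii), apply (i) with both $Q$ and $E$ replaced by $Q\cap\bar B_r(x)$, whose volume is at least $r^d$.
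\end{proof}

\begin{lemma}\label{lem:conc}
{\upshape(i) \citep{hoeffding}} If $Z_1,\dots,Z_N$ are independent and take values in $[0,1]$, then $\Prob\bigl\{\max_{j\in[N]}\bigl|\sum_{i=1}^j(Z_i-\E Z_i)\bigr|\ge t\bigr\}\le2e^{-2t^2/N}$ for $t>0$.

{\upshape(ii) \citep[Theorem~5.1]{bbl}} If a class $\mathcal S$ picks out at most $\mathbb S$ subsets from any $2n$ points, then with probability at least $1-\delta$, every $S\in\mathcal S$ satisfies $\mu(S)-\hat\mu_n(S)\le2\sqrt{\mu(S)\log(4\mathbb S/\delta)/n}$.

{\upshape(iii) \citep[Theorem~8.3.23]{vershynin}} We have $\E\Xi_n\le C\sqrt{\{\vc(\A)\vee1\}/n}$ for a universal constant $C$.
\end{lemma}

\end{document}
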